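\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{qu}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\title{Relative property $(T)$ implies relative property $FL_p$ for solvable normal subgroups of connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For affine isometric actions on Hilbert spaces one knows which connected Lie groups always have a fixed point and which ones can act properly. For $L_p$-spaces with $p>2$ the corresponding theory has been developed for semisimple groups.

We prove that every connected Lie group has an explicit closed normal subgroup which fixes a point in every action on an $L_p$-space, and whose quotient acts properly on an $L_p$-space. In particular, the group acts properly on $L_p$ for some $p$ exactly when it is locally a direct product of an amenable group and simple groups of real rank one.

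The method also applies to normal subgroups of infinite rank. A linear Kazhdan group has property $FL_p$ if its quotient by a solvable normal subgroup does, and the pair $(EL_2(\Lambda)\ltimes\Lambda^2,\Lambda^2)$ has relative property $FL_p$ for every finitely generated ring $\Lambda$.
\end{abstract}
\begin{keyword}
property $FL_p$, relative property $(T)$, proper affine action, Lie group, linear group, random walk.
\end{keyword}
\maketitle

\section{Introduction}

By the theorem of Delorme and Guichardet, Kazhdan's property $(T)$ is a fixed point property for affine isometric actions on Hilbert spaces, and the same holds for its relative version \cite{BHV,Co1}. Bader, Furman, Gelander and Monod \cite{BFGM} showed that on $L_p$-spaces the two sides of this equivalence separate. The spectral gap survives for every $1<p<\infty$, whereas the fixed point property $FL_p$ can fail for $p>2$.

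We show that no such failure can come from the radical of a Lie group. Let $G$ be a connected Lie group with radical $R$ and Levi factor $S$. Write $S_{nc}$ for the product of the non-compact simple factors of $S$, and $S_p$ for the product of those factors of $S_{nc}$ whose adjoint group has property $FL_p$. Define a closed normal subgroup of $G$ by
$$R_p=\overline{S_p\,[S_{nc},R]}.$$

\begin{thm}\label{lie}
Let $G$ be a connected Lie group and $1<p<\infty$. In every affine isometric action of $G$ on an $L_p$-space the subgroup $R_p$ has a fixed point. The quotient $G/R_p$ has a proper affine isometric action on an $L_p$-space.
\end{thm}

Thus a subset of $G$ has bounded orbits in all these actions if and only if its image in $G/R_p$ is relatively compact.

\begin{cor}\label{class}
Let $G$ be a connected Lie group and $1<p<\infty$.
\begin{enumerate}
\item[(i)] $G$ acts properly on an $L_p$-space if and only if $[S_{nc},R]$ and $S_p$ are trivial. This happens for some $p$ if and only if $G$ is locally a direct product of an amenable group and simple groups of real rank one.
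\item[(ii)] $G$ has property $FL_p$ if and only if it has property $(T)$ and $S_p=S_{nc}$. This happens for all $p$ if and only if $G$ has property $(T)$ and $S$ has no factor of real rank one.
\end{enumerate}
\end{cor}

The next two results concern discrete groups, whose abelian normal subgroups may have infinite rank.

\begin{thm}\label{linear}
Let $\Gamma$ be a discrete Kazhdan group which is linear over some field, let $N$ be a solvable normal subgroup, and let $1<p<\infty$. Then $N$ has a fixed point in every affine isometric action of $\Gamma$ on an $L_p$-space. Consequently $\Gamma$ has property $FL_p$ if and only if $\Gamma/N$ has it.
\end{thm}

\begin{thm}\label{ring}
Let $\Lambda$ be a finitely generated associative unital ring, not necessarily commutative, and let $1<p<\infty$. Then $\Lambda^2$ has a fixed point in every affine isometric action of $EL_2(\Lambda)\ltimes\Lambda^2$ on an $L_p$-space.
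\end{thm}

Let us place these statements among earlier results. Connected Lie groups acting properly on Hilbert spaces were classified in \cite[Chapter 4]{CCJJV}. The case $p=2$ of Theorem \ref{lie} is due to Cornulier \cite{Co1}; our formulation is modelled on his, and our proof uses his theorem. Higher rank simple groups have $FL_p$ for all $p$ \cite{BFGM}; see \cite{Op} for more general Banach spaces. In contrast, rank one simple groups \cite{Pa,CTV} and hyperbolic groups \cite{Yu} act properly on $L_p$ for large $p$, even when they are Kazhdan. Some hypothesis on the normal subgroup is therefore needed to pass from relative property $(T)$ to fixed points.

For a commutative finitely generated ring $\Lambda$, Mimura \cite{Mi} started from the spectral gap of $EL_2(\Lambda)\ltimes\Lambda^2$ and deduced the relative fixed point property of the larger group $EL_3(\Lambda)\ltimes\Lambda^3$. His argument uses a copy of $EL_2$ which commutes with one coordinate of $\Lambda^3$. Theorem \ref{ring} dispenses with the additional coordinate and with commutativity. In another direction, Dumas and Vergara \cite{DV} extend relative property $(T)$ of several classes of semidirect products to uniformly bounded Hilbert representations.

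Marrakchi and de la Salle \cite{MS} proved that the exponents at which a group has an unbounded, or a proper, action on $L_p$ form a half-line. They then restated a problem of Gromov \cite[\S 6.D$_3$]{Gr} as that of finding these half-lines. For Lie groups it reads as follows.

\begin{qu}
For which $p$ does a given connected Lie group have property $FL_p$, and for which $p$ does it act properly on an $L_p$-space?
\end{qu}

In \cite{MS} the question is reduced to the simple factors when the group is semisimple. Corollary \ref{class} does this for all connected Lie groups. The answer is complete when no factor has Lie algebra $\mathfrak{sp}(n,1)$, $n\ge2$, or $\mathfrak f_{4(-20)}$. For those factors we do not determine the exact threshold, and it is the only remaining input.

\section{Preliminaries}

All groups are locally compact and second countable, and $1<p<\infty$. An \emph{action} is a continuous affine isometric action on a real Banach space. An \emph{$L_p$-space} is a separable space $L_p(X,\nu)$.

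\subsection{Cocycles and fixed points}

An action of $G$ on $E$ has the form $v\mapsto\pi(g)v+b(g)$, where $\pi$ is a linear isometric representation and
$$b(gh)=b(g)+\pi(g)b(h).$$
The function $\|b\|$ is symmetric and subadditive. The action is \emph{proper} if $\|b(g)\|\to\infty$ as $g\to\infty$. If $E$ is uniformly convex, a subgroup has a fixed point as soon as $b$ is bounded on it. For a compactly supported probability measure $m$ on $G$ we put
$$\pi(m)=\int\pi\,dm,\qquad b(m)=\int b\,dm.$$

\begin{defi}
The group $G$ has property $FL_p$ if each of its actions on an $L_p$-space has a fixed point. For a closed normal subgroup $N$, the pair $(G,N)$ has relative property $FL_p$ if each such action has an $N$-fixed point. It has relative property $(T)$ if each unitary representation of $G$ with almost invariant vectors has a non-zero $N$-invariant vector.
\end{defi}

Relative property $(T)$ implies that $N$ has bounded orbits in every action of $G$ on a Hilbert space \cite[Theorem 1.1]{Co1}.

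Let $E$ be a closed subspace of an $L_p$-space with a representation $\pi$. Denote by $E^N$ the space of $N$-invariant vectors and by $E_N$ the closed span of the vectors $\pi(x)v-v$ with $x\in N$, $v\in E$. By \cite[Proposition 2.6]{BFGM},
\begin{equation}\label{split}
E=E^N\oplus E_N,
\end{equation}
both summands are $G$-invariant, and the projection onto $E^N$ is contractive. A cocycle splits accordingly into two cocycles.

If $N$ fixes a point, we may take this point as the origin. Then $b$ has values in $E^N$ and we obtain an action of $G/N$ on $E^N$. The range of a contractive projection in an $L_p$-space is again an $L_p$-space \cite{Tz}. This proves the following.

\begin{lem}\label{ext}
If $(G,N)$ has relative property $FL_p$ and $G/N$ has property $FL_p$, then $G$ has property $FL_p$.
\end{lem}

\subsection{Spectral gap}

Let $\pi$ be a representation of $G$ on an $L_p$-space. The Mazur map $\Phi(f)=\operatorname{sgn}(f)|f|^{p/2}$ is a uniform homeomorphism between the unit spheres of $L_p$ and $L_2$ \cite[Theorem 9.1]{BL}. By the Banach--Lamperti theorem $\rho=\Phi\pi\Phi^{-1}$ is an orthogonal representation. The next lemma is the argument of \cite[\S4.a]{BFGM}.

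\begin{lem}\label{mazur}
Let $E$ be an $L_p$-space and $N$ a closed normal subgroup of $G$. There is $c>0$ such that $\operatorname{dist}(\Phi(v),L_2^N)\ge c$ for all unit vectors $v\in E_N$. If $(G,N)$ has relative property $(T)$, then $E_N$ has no almost invariant vectors.
\end{lem}

\begin{proof}
The projection onto $E_N$ has norm at most $2$, so $\operatorname{dist}(v,E^N)\ge1/2$. The map $\Phi$ matches the $N$-invariant unit vectors of the two spaces, and $\Phi^{-1}$ is uniformly continuous. This gives $c$. Almost invariant vectors in $E_N$ would thus give, after applying $\Phi$ and projecting, almost invariant vectors in $(L_2^N)^\perp$.
\end{proof}

We use uniform convexity in the following form.
\begin{quote}
(U) For every $\varepsilon>0$ there is $\delta>0$ such that a random vector $X$ in the unit ball with $\|\EE X\|\ge1-\delta$ satisfies $\EE\|X-\EE X\|\le\varepsilon$.
\end{quote}
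Indeed, a functional norming $\EE X$ is close to $1$ at $X$ with high probability, and then $\|X+\EE X\|$ is close to $2$. The following consequence is known, see \cite{DN}.

\begin{lem}\label{gap}
If a representation $\pi$ on a uniformly convex space has no almost invariant vectors, then $\|\pi(\mu)\|<1$ for some compactly supported probability measure $\mu$.
\end{lem}

\begin{proof}
Choose a compact set $Q\ni e$ for which there are no almost invariant vectors, and a compact neighbourhood $V$ of $e$. Let $\mu$ and $\sigma$ be normalized left Haar measure on $QV$ and on $V$. Then $\delta_q*\sigma\le C\mu$ for all $q\in Q$. Suppose that $\|v_k\|=1$ and that $w_k=\pi(\mu)v_k$ satisfies $\|w_k\|\to1$. By (U),
$$\sup_{q\in Q}\|\pi(q)\pi(\sigma)v_k-w_k\|\le C\int\|\pi(g)v_k-w_k\|\,d\mu(g)\to0.$$
So the vectors $\pi(\sigma)v_k$ are almost $Q$-invariant with norms tending to $1$, a contradiction.
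\end{proof}

\subsection{Lie groups}

Let $S_T$ be the product of the factors of $S_{nc}$ with property $(T)$, and put $R_T=\overline{S_T[S_{nc},R]}$. The subgroup $[S_{nc},R]$ is normal in $G$. Since $S_{nc}$ commutes with $R$ modulo this subgroup, $R_T$ and $R_p$ are normal too.

\begin{thm}[Cornulier {\cite[Theorem 3.3.1]{Co1}}]\label{corn}
The pair $(G,R_T)$ has relative property $(T)$, and $G/R_T$ acts properly on a Hilbert space.
\end{thm}

We also need four known facts.
\begin{enumerate}
\item[(F1)] An action on a Hilbert space yields an action on an $L_p$-space with a cocycle of proportional norm \cite[\S2]{MS}. In particular $FL_p$ implies $(T)$.
\item[(F2)] A non-compact connected simple Lie group has $(T)$ if and only if its Lie algebra has real rank at least two, or is $\mathfrak{sp}(n,1)$ with $n\ge2$, or is $\mathfrak f_{4(-20)}$ \cite[Theorem 3.5.4]{BHV}. In the last two cases its centre is finite.
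\item[(F3)] An adjoint simple Lie group of real rank at least two has $FL_p$ for every $p$ \cite[Theorem B]{BFGM}. One of real rank one acts properly on an $L_p$-space for all large $p$ \cite{CTV}.
\item[(F4)] A continuous length function on a connected adjoint simple Lie group is bounded or proper \cite{Co2}. Hence such a group either has $FL_p$ or acts properly on an $L_p$-space.
\end{enumerate}

\section{Proof of Theorem \ref{lie}}

\subsection{Averaging over conjugates}

For probability measures $\mu$ and $m$ on $G$, let $\mu\star m$ be the law of $gag^{-1}$, where $g$ and $a$ are independent with laws $\mu$ and $m$. Thus $\mu\star(\mu'\star m)=(\mu*\mu')\star m$. Our basic observation is that this operation pulls barycentres of a cocycle back into a fixed ball.

\begin{lem}\label{pull}
Let $\mu$ and $m$ be compactly supported. Put $\lambda=\|\pi(\mu)\|$ and $M=\sup_{\operatorname{supp}\mu}\|b\|$. Then
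$$\|b(\mu\star m)\|\le\lambda\|b(m)\|+2M.$$
If $\lambda<1$, it follows that $\|b(\mu^{*k}\star m)\|\le\lambda^k\|b(m)\|+2M/(1-\lambda)$.
\end{lem}

\begin{proof}
Integrate the identity
\begin{equation}\label{conj}
b(gag^{-1})=b(g)+\pi(g)b(a)+\pi(ga)b(g^{-1}).
\end{equation}
The middle term gives $\pi(\mu)b(m)$, and each of the other two has norm at most $M$. The second estimate follows by iteration.
\end{proof}

\begin{lem}\label{comm}
Let $A$ be an abelian subgroup, $a\in A$, and $m$ a compactly supported probability measure on $A$. Then
$$\|b(a)\|\le\|\pi(m)b(a)\|+2\|b(m)\|.$$
\end{lem}

\begin{proof}
Integrating $b(ax)=b(xa)$ in $x$ gives $b(a)+\pi(a)b(m)=b(m)+\pi(m)b(a)$.
\end{proof}

To bound $b$ on an abelian normal subgroup, we shall construct measures $m$ for which $b(m)$ stays bounded while $\pi(m)$ contracts.

\subsection{Abelian and solvable normal subgroups}

\begin{defi}
A closed abelian normal subgroup $A$ of $G$ is admissible if one of the following holds.
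\begin{enumerate}
\item[(a)] $A$ is compactly generated.
\item[(b)] $G$ is a discrete Kazhdan group, and $A$ embeds $G$-equivariantly in the additive group of a finite-dimensional linear representation of $G$ over some field.
\end{enumerate}
\end{defi}

Case (b) is needed only for Theorem \ref{linear}. We treat the two summands of \eqref{split} separately.

\begin{thm}\label{moving}
Let $A$ be admissible in $G$. Consider an action of $G$ on a uniformly convex space $E$ such that $E=E_A$ and $\pi$ has no almost invariant vectors. Then $b$ is bounded on $A$.
\end{thm}

\begin{thm}\label{still}
Let $A$ be admissible in $G$, and let $(G,A)$ have relative property $(T)$. Consider an action of $G$ on a uniformly convex space such that $\pi$ is trivial on $A$. Then $b$ vanishes on $A$.
\end{thm}

These are proved in Sections \ref{s:moving} and \ref{s:still}. We first draw the consequences.

\begin{thm}\label{series}
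Let $1=N_0\subset N_1\subset\dots\subset N_r=N$ be closed normal subgroups of $G$ such that each $N_i/N_{i-1}$ is compact or admissible in $G/N_{i-1}$. If $(G,N)$ has relative property $(T)$, then it has relative property $FL_p$.
\end{thm}

\begin{proof}
Let $G$ act on an $L_p$-space $E$, and assume inductively that $N_{i-1}$ has a fixed point. We obtain an action of $\bar G=G/N_{i-1}$ on $F=E^{N_{i-1}}$, and we need a point fixed by $A=N_i/N_{i-1}$. If $A$ is compact, its orbits are bounded.

Otherwise split the cocycle along $F=F^A\oplus F_A$. The pairs $(G,N_i)$ and $(\bar G,A)$ have relative property $(T)$. By Theorem \ref{still} the first component vanishes on $A$. Since $F_A\subset E_{N_i}$, Lemma \ref{mazur} shows that $F_A$ has no almost invariant vectors. Moreover $(F_A)_A=F_A$. By Theorem \ref{moving} the second component is bounded on $A$. Hence $A$ has a fixed point.
\end{proof}

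\subsection{Proof of Theorem \ref{lie} and Corollary \ref{class}}

Fix an action of $G$ on an $L_p$-space. The group $N=\overline{[S_{nc},R]}$ is connected, solvable and normal. The closures of the terms of its derived series are normal in $G$, and the successive quotients are connected abelian Lie groups. By Theorems \ref{corn} and \ref{series}, $b$ is bounded on $N$.

Let $H$ be a simple factor of $S_p$, with its own Lie group topology. Its adjoint group has $FL_p$, so $H$ has $(T)$ by (F1) and (F2). The centre of $H$ is finitely generated, hence admissible. By Theorem \ref{series} and Lemma \ref{ext}, $H$ has $FL_p$. So $b$ is bounded on each factor of $S_p$. By subadditivity and continuity it is bounded on $R_p$, and $R_p$ has a fixed point.

Now put $G'=G/R_p$. Let $T$ be the image in $G'$ of the product of those factors of $S_T$ which are not in $S_p$. By (F2) and (F3), $T$ is a normal semisimple analytic subgroup with finite centre. Let $\mathfrak t$ be its Lie algebra, and consider the adjoint homomorphism
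$$\operatorname{Ad}\colon G'\to\operatorname{Int}(\mathfrak t).$$
Its restriction to $T$ is a finite covering. Hence $T$ is closed, and $G'/T=G/R_T$.

The homomorphism $G'\to G/R_T\times\operatorname{Int}(\mathfrak t)$ is proper. Indeed, a sequence which is bounded in $G/R_T$ has the form $c_kt_k$ with $c_k$ bounded and $t_k\in T$. If $\operatorname{Ad}(c_kt_k)$ is also bounded, then so is $t_k$.

By Theorem \ref{corn} and (F1), $G/R_T$ acts properly on an $L_p$-space. The simple factors of $\operatorname{Int}(\mathfrak t)$ fail $FL_p$, so they act properly on $L_p$-spaces by (F4). The $\ell_p$-sum of these finitely many actions is a proper action of $G'$. This proves Theorem \ref{lie}.

We turn to Corollary \ref{class}. By Theorem \ref{lie}, $G$ acts properly on an $L_p$-space if and only if $R_p$ is compact. In that case every ad-nilpotent element of the Lie algebra of $R_p$ is central in $\mathfrak g$. This forces $S_p=1$. It also makes $[\mathfrak s_{nc},\mathfrak r]$ central, because this space lies in the nilradical. By complete reducibility $[\mathfrak s_{nc},\mathfrak r]=[\mathfrak s_{nc},[\mathfrak s_{nc},\mathfrak r]]=0$. This gives the first assertion of (i). The condition $[\mathfrak s_{nc},\mathfrak r]=0$ says that $\mathfrak s_{nc}$ is a direct summand of $\mathfrak g$, with an amenable complement. So the second assertion follows from (F3).

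If $G$ has $FL_p$, then it has $(T)$ and its adjoint simple quotients have $FL_p$, so $S_p=S_{nc}$. Conversely, if $G$ has $(T)$ and $S_p=S_{nc}$, then $R_p=R_T$ is cocompact by Theorem \ref{corn}. All orbits are then bounded by Theorem \ref{lie}. Together with (F3), this proves (ii). \qed

\subsection{Proof of Theorem \ref{moving}}\label{s:moving}

Write $|\cdot|$ for Haar measure on $A$. Let $B\ni e$ be a compact symmetric subset of $G$, and $U$ a compact symmetric neighbourhood of the identity in $A$. Put
$$T_k=\bigcup_{g\in B^k}g^{-1}Ug.$$

\begin{lem}\label{growth}
If $A$ is admissible, there are $C>0$ and an integer $d\ge1$ such that $\log|T_k^n|\le C(k+\log n)^d$ for all $k,n\ge1$.
\end{lem}

\begin{proof}
In case (a) we may enlarge $U$ so that it generates $A$. By compactness $T_1\subset U^L$ for some $L$, so $T_k^n\subset U^{nL^k}$. The claim follows because $A$ has polynomial growth.

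In case (b) the sets $B$ and $U$ are finite. Fix a basis of the representation, of dimension $s$. Let $y_1,\dots,y_r$ be the matrix entries of the elements of $B$ and the coordinates of the elements of $U$. Each coordinate of an element of $T_k^n$ is the value at $(y_1,\dots,y_r)$ of an integer polynomial of degree at most $k+1$, with coefficients bounded by $ns^k$. Hence
$$\log|T_k^n|\le s(k+2)^r\log(2ns^k+1).\qedhere$$
\end{proof}

By Lemma \ref{gap}, choose $\mu$ with $\lambda=\|\pi(\mu)\|<1$. Let $B$ consist of $e$, the support of $\mu$ and its inverse, and put $M=\sup_B\|b\|$. We show that
\begin{equation}\label{bound}
\|b(a)\|\le\frac{4M}{1-\lambda}\qquad\text{for all }a\in A.
\end{equation}
Fix $a\in A$ and $\varepsilon>0$. Since $E=E_A$, we can write
$$b(a)=w+\sum_{i=1}^l(\pi(x_i)-1)v_i,\qquad \|w\|\le\varepsilon,\quad x_i\in A.$$
Choose $U$ containing $x_1,\dots,x_l$.

We have $|T_k|\ge|U|>0$. Apply Lemma \ref{growth} with $n=k^{d+1}+1$. It gives $\log(|T_k^n|/|T_k|)=O(k^d)$, so for some $1\le j\le k^{d+1}$,
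$$|T_k^{j+1}|\le\bigl(1+O(1/k)\bigr)|T_k^j|.$$
Let $\nu_k$ be normalized Haar measure on $T_k^j$. For $t\in T_k$ the sets $T_k^j$ and $tT_k^j$ both lie in $T_k^{j+1}$. Therefore, in total variation,
\begin{equation}\label{folner}
\sup_{t\in T_k}\|\delta_t*\nu_k-\nu_k\|=O(1/k).
\end{equation}

Put $m_k=\mu^{*k}\star\nu_k$, a probability measure on $A$. If $g\in B^k$, then $g^{-1}x_ig\in T_k$. So \eqref{folner} gives
$$\|\delta_{x_i}*(\delta_g\star\nu_k)-\delta_g\star\nu_k\|=O(1/k),$$
uniformly in $g$. Averaging over $g$ we get $\|\delta_{x_i}*m_k-m_k\|\to0$. As $A$ is abelian, this implies $\pi(m_k)(\pi(x_i)-1)\to0$, and hence
$$\limsup_k\|\pi(m_k)b(a)\|\le\varepsilon.$$

On the other hand, subadditivity gives
$$\|b(\nu_k)\|\le k^{d+1}\Bigl(2kM+\sup_U\|b\|\Bigr).$$
This bound is polynomial in $k$, so $\lambda^k\|b(\nu_k)\|\to0$. By Lemma \ref{pull},
$$\limsup_k\|b(m_k)\|\le\frac{2M}{1-\lambda}.$$
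Lemma \ref{comm} now yields $\|b(a)\|\le\varepsilon+4M/(1-\lambda)$. Letting $\varepsilon\to0$ proves \eqref{bound}. \qed

\subsection{Proof of Theorem \ref{still}}\label{s:still}

Since $\pi$ is trivial on $A$, the restriction of $b$ to $A$ is a continuous homomorphism. By \eqref{conj} it is equivariant:
\begin{equation}\label{equi}
b(gag^{-1})=\pi(g)b(a).
\end{equation}

\begin{lem}\label{findim}
Each vector $b(a)$, $a\in A$, lies in a finite-dimensional $G$-invariant subspace.
\end{lem}

\begin{proof}
In case (a), $A$ is the product of a compact group and a group $\R^i\times\Z^j$. So the span of $b(A)$ is finite-dimensional, and it is invariant by \eqref{equi}.

In case (b), let $s$ be the dimension of the representation containing $A$. Let $E_0$ be the complexification of the closed span of $b(A)$; we may assume $E_0\ne0$. Let $\mathcal A$ be the complex algebra spanned by the operators $\pi(g)|_{E_0}$, and $\mathcal B$ its norm closure. It is enough to show that $\dim\mathcal A<\infty$.

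By the Amitsur--Levitzki theorem, $s\times s$ matrices over a field satisfy the standard polynomial identity of degree $2s$. This identity is multilinear with integer coefficients. By \eqref{equi} it holds for the operators $\pi(g)|_{E_0}$, and hence in $\mathcal B$.

An algebraically irreducible representation of a complex Banach algebra has commutant $\mathbb C$. Since $(s+1)\times(s+1)$ matrices do not satisfy the identity, the Jacobson density theorem shows that all such representations of $\mathcal B$ have dimension at most $s$. They are continuous, so they restrict to bounded, hence unitarizable, irreducible representations of $G$. A Kazhdan group has only finitely many of these in each dimension \cite{Wa}.

The spectrum of an element of $\mathcal B$ is the union of its spectra in the irreducible representations. Thus every $\pi(g)|_{E_0}$ has finite spectrum. By Gelfand's theorem \cite{Ge}, an invertible operator with bounded positive and negative powers and with spectrum $\{1\}$ is the identity. Applying this on each spectral subspace, we see that $\pi(g)|_{E_0}$ is algebraic.

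Finally, $G$ is finitely generated. So $\mathcal A$ is a finitely generated algebra with a polynomial identity, in which all words in the generators are algebraic. By Shirshov's theorem such an algebra is finite-dimensional \cite{Ro}.
\end{proof}

Fix $a\in A$ and a finite-dimensional invariant subspace $F\ni b(a)$. The space of bounded operators $E\to F$ is reflexive, and $G$ acts on it isometrically by conjugation. For large $C$, the projections onto $F$ of norm at most $C$ form a non-empty, convex, weakly compact invariant set. By the Ryll-Nardzewski theorem, one such projection $P$ commutes with $\pi(G)$.

The group $\pi(G)|_F$ is bounded, so it preserves a scalar product. Hence $P\circ b$ is a cocycle for an orthogonal representation, and it is bounded on $A$ by relative property $(T)$. A bounded homomorphism into a vector space is zero. Therefore $b(a)=Pb(a)=0$. \qed

\section{Proof of Theorem \ref{linear}}

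Let $\Gamma\subset GL_n(\mathbb K)$ with $\mathbb K$ algebraically closed. Let $N'$ be the intersection of $N$ with the identity component of its Zariski closure. It is normal in $\Gamma$ and has finite index in $N$. By the Lie--Kolchin theorem we may assume that $N'$ is upper triangular.

The unipotent elements of $N'$ form a normal subgroup $U$ of $\Gamma$. As $\Gamma$ is finitely generated, its matrix entries lie in a finitely generated domain $D$. The diagonal entries embed $N'/U$ in $(D^\times)^n$. The unit group of a finitely generated domain is finitely generated \cite[Chapter 2, \S7]{La}. So $N'/U$ is a finitely generated abelian group.

Let $J$ be the $\mathbb K$-span of $\{u-1:u\in U\}$. It is a nilpotent algebra, stable under conjugation by $\Gamma$. Put $U_i=U\cap(1+J^i)$. The map $u\mapsto u-1$ embeds $U_i/U_{i+1}$ equivariantly in the finite-dimensional space $J^i/J^{i+1}$. The group $U_{i+1}$ acts trivially on this space, so $U_i/U_{i+1}$ is admissible in the Kazhdan group $\Gamma/U_{i+1}$.

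Theorem \ref{series} therefore applies to the series
$$1=U_n\subset\dots\subset U_1=U\subset N'\subset N.$$
The last assertion of Theorem \ref{linear} follows from Lemma \ref{ext}. \qed

\section{Proof of Theorem \ref{ring}}

It suffices to treat the free ring $\Lambda=\Z\langle x_1,\dots,x_d\rangle$. Put $A=\Lambda^2$ and $G=EL_2(\Lambda)\ltimes A$. The pair $(G,A)$ has relative property $(T)$ by a theorem of Kassabov \cite{Ka}, which extends Shalom's commutative result \cite{Sh}.

The estimate of Lemma \ref{growth} is not available for a free ring. We replace it by an escape estimate for a random walk on the dual of $A$. The size function below is a variant of the valuations used in \cite{Sh,Ka}, and the drift argument is in the spirit of Eskin and Margulis \cite{EM}.

\subsection{A random walk on characters}

Characters take values in $\R/\Z$, and $\langle t\rangle$ is the distance from $t$ to $0$. For a character $\varphi$ of $\Lambda$ and $r\in\Lambda$, put $(\varphi r)(t)=\varphi(rt)$ and
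$$|\varphi|=\max_w4^{-\operatorname{length}(w)}\langle\varphi(w)\rangle,$$
where $w$ runs over the monomials, including $1$. This size is symmetric, subadditive, at most $1/2$, and positive for $\varphi\ne0$.

Set $x_0=4$. Then $|\varphi x_i|\le4|\varphi|$ for $0\le i\le d$. If $|\varphi|\le1/8$, equality holds for some $i$: take $i=0$ if the maximum is attained at $w=1$, and otherwise take the first letter of a maximizing monomial.

Fix an integer $L\ge2$, and put
$$K=(4d+4)^{L+1},\qquad\varepsilon_0=4^{-L}/2.$$
Let $r=\sum_w\epsilon_ww$ be a random element of $\Lambda$. Here $w$ runs over the formal words of length at most $L$ in $x_0,\dots,x_d$, and the $\epsilon_w$ are independent and uniform in $\{0,1\}$. We always have $|\varphi r|\le(K-1)|\varphi|$.

\begin{lem}\label{step}
If $|\varphi|\le\varepsilon_0$, then for every character $\psi$ of $\Lambda$,
$$\mathbb P\bigl(|\psi+\varphi r|<4|\varphi|\bigr)\le2^{1-L}.$$
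\end{lem}

\begin{proof}
We may assume $\varphi\neq0$. Appending one letter at a time, we find words $w_j$ of length $j$ with $|\varphi w_j|=4^j|\varphi|$, for $1\le j\le L$. Condition on all coefficients except those of $w_2,\dots,w_L$. Consider two choices of the remaining coefficients, and let $j\ge2$ be the last index at which they differ. The two values of $\psi+\varphi r$ differ by a character of size at least
$$\Bigl(4^j-\sum_{i<j}4^i\Bigr)|\varphi|\ge\frac23\,4^j|\varphi|>8|\varphi|.$$
So at most one of the $2^{L-1}$ choices gives a value of size less than $4|\varphi|$.
\end{proof}

For a character $\chi=(\varphi,\psi)$ of $A$ put $|\chi|=\max(|\varphi|,|\psi|)$. The elementary matrices act by
$$\chi\circ e_{12}(r)=(\varphi,\psi+\varphi r),\qquad\chi\circ e_{21}(r)=(\varphi+\psi r,\psi).$$
Starting from $\chi_0=\chi$, apply these two moves alternately, beginning with $e_{12}$ and using independent copies of $r$. Denote by $\chi_n$ the result of $n$ moves. Each move multiplies the size by a factor between $1/K$ and $K$.

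\begin{lem}\label{escape}
Let $L$ be sufficiently large. For every $\chi\ne0$, with probability at least $1/2$ there is $k\ge0$ such that $|\chi_{2k}|\ge\varepsilon_0/K$.
\end{lem}

\begin{proof}
Call a move successful if the new value of the modified coordinate has at least four times the size of the other coordinate. After a successful move the modified coordinate realizes the maximum. Hence a successful move which follows another successful move multiplies the size by at least $4$. If $f$ of the first $n$ moves fail, then all but at most $2f+1$ of these $n$ moves are of that kind. Thus
\begin{equation}\label{drift}
|\chi_n|\ge4^n(4K)^{-(2f+1)}|\chi|.
\end{equation}

Let $\tau$ be the first $n\ge0$ with $|\chi_n|>\varepsilon_0$, and let $f_n$ count the failures among the first $\min(n,\tau)$ moves. By Lemma \ref{step}, $\EE f_n\le2^{1-L}n$. If $\tau=\infty$, then \eqref{drift} and $\log4>1$ give $f_n\ge n/(2\log4K)$ for all $n$ beyond a bound depending only on $\chi$ and $K$. By Markov's inequality,
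$$\mathbb P(\tau=\infty)\le2^{2-L}\log4K.$$
This is at most $1/2$ for large $L$, because $\log K$ is linear in $L$. If $\tau$ is finite, one of $\tau$ and $\tau+1$ is even and has the required property.
\end{proof}

\subsection{Bounding the cocycle}

Let $G$ act on an $L_p$-space, and split the cocycle as in \eqref{split}. The component in $E^A$ is an equivariant homomorphism on $A$. Since
$$(t,0)=e_{12}(t)(0,1)-(0,1)\qquad(t\in\Lambda),$$
it is bounded on the first coordinate of $A$, and similarly on the second. So it vanishes on $A$. From now on $\pi$ and $b$ denote the components in $E_A$.

By Lemma \ref{mazur}, there is a finite set $Q\subset G$ for which $E_A$ has no almost invariant vectors. Let $\mu$ be the law of
$$e_{12}(r)\,e_{21}(r')\,a,$$
where $r'$ is an independent copy of $r$, and $a$ is independent and uniform in $\{(0,0),(1,0)\}\subset A$. The support of $\mu$ contains the identity, the translation $(1,0)$, and $e_{12}(w)$, $e_{21}(w)$ for all monomials $w$ of length at most $L$. The subgroups generated by these supports exhaust $G$ as $L\to\infty$. Fix $L$ so that this subgroup contains $Q$ and Lemma \ref{escape} holds. By (U), we have $\lambda=\|\pi(\mu)\|<1$.

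Put $\varepsilon_1=\varepsilon_0/K$. Let $F\subset A$ be the finite set of all $(w,0)$ and $(0,w)$, where $w$ is a monomial with $4^{\operatorname{length}(w)}\le1/\varepsilon_1$. Let $\sigma$ be the convolution of the measures $\frac14\delta_{-a}+\frac12\delta_0+\frac14\delta_a$ over $a\in F$. Its Fourier transform is
$$\widehat\sigma(\chi)=\prod_{a\in F}\frac{1+\operatorname{Re}\mathbf e(\chi(a))}{2},$$
where $\mathbf e$ is the standard isomorphism of $\R/\Z$ with the unit circle. Thus $0\le\widehat\sigma\le1$. If $|\chi|\ge\varepsilon_1$, then $\langle\chi(a)\rangle\ge\varepsilon_1$ for some $a\in F$. So there is $\delta>0$ such that $\widehat\sigma(\chi)\le1-2\delta$ whenever $|\chi|\ge\varepsilon_1$.

Define probability measures on $A$ by
$$m_0=\delta_0,\qquad m_{k+1}=\sigma*(\mu\star m_k).$$
By Lemma \ref{pull}, $\|b(m_{k+1})\|\le\lambda\|b(m_k)\|+2M+\|b(\sigma)\|$. Therefore
\begin{equation}\label{bary}
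C:=\sup_k\|b(m_k)\|<\infty.
\end{equation}
Translations act trivially on $A$ by conjugation, so induction gives
$$\widehat{m_k}(\chi)=\EE\prod_{i=0}^{k-1}\widehat\sigma(\chi_{2i}).$$
This sequence is non-negative and non-increasing, and by Lemma \ref{escape},
\begin{equation}\label{fourier}
\lim_k\widehat{m_k}(\chi)\le1-\delta\qquad\text{for all }\chi\ne0.
\end{equation}

\begin{lem}\label{contract}
There is $\delta'>0$ such that every $v\in E_A$ satisfies $\|\pi(m_k)v\|\le(1-\delta')\|v\|$ for some $k$.
\end{lem}

\begin{proof}
Otherwise there are unit vectors $v_j\in E_A$ with $\inf_k\|\pi(m_k)v_j\|\to1$. By (U),
$$\sup_k\iint\|\pi(a)v_j-\pi(a')v_j\|\,dm_k(a)\,dm_k(a')\to0.$$
Put $\xi_j=\Phi(v_j)$. Uniform continuity of $\Phi$ gives
$$2-2\|\rho(m_k)\xi_j\|^2=\iint\|\rho(a)\xi_j-\rho(a')\xi_j\|^2\,dm_k(a)\,dm_k(a')\to0,$$
uniformly in $k$. By Lemma \ref{mazur}, the spectral measure of $\xi_j$ on the dual of $A$ gives mass at least $c^2$ to the non-zero characters. Hence \eqref{fourier} implies
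$$\lim_k\|\rho(m_k)\xi_j\|^2\le1-c^2\bigl(1-(1-\delta)^2\bigr)$$
for every $j$, a contradiction.
\end{proof}

Let $a\in A$, and apply Lemma \ref{contract} to $v=b(a)$. Lemma \ref{comm} and \eqref{bary} give
$$\|b(a)\|\le(1-\delta')\|b(a)\|+2C.$$
So $\|b\|\le2C/\delta'$ on $A$, and $A$ has a fixed point. \qed

\end{document}
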